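\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

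\title[Recurrence of reductive random walks]{A recurrence criterion for reductive random walks on the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random walk on the space of unimodular lattices is known to be recurrent when its Zariski closure is semisimple. We consider walks with bounded steps and reductive Zariski closure, and give a necessary and sufficient condition on the starting lattice for recurrence. For an arbitrary Zariski closure, we express the almost sure rate of escape through a Diophantine exponent of the starting lattice.
\end{abstract}

\subjclass[2020]{Primary 37A17, 60B15; Secondary 11J13, 22E40}
\keywords{Homogeneous dynamics, random walks, non-escape of mass}
\maketitle

\section{Introduction}

Let $d\geq2$, let $G=\SL_d(\R)$, and let $X=G/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$. Given a probability measure $\mu$ on $G$, take independent elements $g_1,g_2,\dots$ with law $\mu$ and put $S_n=g_n\cdots g_1$. The walk is called \emph{recurrent at} $x\in X$ if for every $\eps>0$ there is a compact set $Z\subset X$ such that
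\[
\PP(S_nx\in Z)\geq1-\eps\quad\text{for all }n\geq0.
\]
Denote by $H$ the Zariski closure in $G$ of the group generated by the support of $\mu$, and by $H^\circ$ its Zariski identity component. In 2004, Eskin and Margulis \cite{EM} proved recurrence at every point when $H=G$ and $\mu$ has a finite exponential moment. In 2012, Benoist and Quint \cite{BQ12} confirmed their conjecture that the same holds for every semisimple $H$, and B\'enard and de Saxc\'e \cite{BS} later showed that a first moment is enough. Certain walks on parabolic subgroups were treated by Simmons and Weiss \cite{SW}, and the wider class of expanding measures by Prohaska, Sert and Shi \cite{PSS}. Breuillard \cite{Bre} found unipotent walks which are not recurrent. The positive results above hold at every starting point, and they rest on the uniform expansion of vectors that are not fixed by the walk.

Here we settle the recurrence problem on $X$ for walks with bounded steps and \emph{reductive} Zariski closure. The center of $H^\circ$ may now contract vectors, and the answer depends on Diophantine properties of $x$.

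Equip $E=\bigoplus_{k=0}^d\Lambda^k\R^d$ with the Euclidean norm. Let $\cW(x)$ be the set of subspaces of $\R^d$ spanned by vectors of $x$, including $0$ and $\R^d$. For $W\in\cW(x)$, we write $\bw\in E$ for the exterior product of a basis of $W\cap x$, with $\bw=1$ when $W=0$.

Throughout, $\mu$ has a finite exponential moment, that is, $\EE\norm{g_1}^\delta<\infty$ for some $\delta>0$. By Furstenberg--Kifer \cite{FK} and Hennion \cite{Hen}, there are $H$-invariant subspaces $0=F_0\subsetneq\dots\subsetneq F_r=E$ and numbers $\beta_1<\dots<\beta_r$ such that for each $v\in F_a\setminus F_{a-1}$, almost surely
\begin{equation}\label{eq:FK}
\lim_{n\to\infty}\frac1n\log\norm{S_nv}=\lim_{n\to\infty}\frac1n\log\dist(S_nv,F_{a-1})=\beta_a.
\end{equation}
For such $v$ we put $\beta(v)=\beta_a$. We define norms $M_t$ on $E$, for $t\geq0$, and the \emph{exponent} of $x$ by
\[
M_t(v)=\max_{1\leq a\leq r}e^{\beta_at}\dist(v,F_{a-1}),\qquad
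\rho(x)=\limsup_{t\to\infty}\max_{\substack{W\in\cW(x)\\0<\dim W<d}}\frac{-\log M_t(\bw)}{t}.
\]

When $H$ is reductive, we split each $\Lambda^k\R^d$ into irreducible $H^\circ$-modules. This gives a decomposition $E=\bigoplus_{i\in I}V_i$, with projections $\pi_i$. For $g\in H$ and $\ell\in\R^I$, let
\begin{gather*}
\kappa(g)=\big(\log\norm{g|_{V_i}}\big)_{i\in I},\qquad N_\ell(v)=\max_{i\in I}e^{\ell_i}\norm{\pi_iv},\\
h_x(\ell)=\max_{W\in\cW(x)}\big(-\log N_\ell(\bw)\big).
\end{gather*}
The function $h_x$ is deterministic. The random vector $\kappa(S_n)$ does not involve $x$, and it is the subject of the classical limit theorems for products of random matrices \cite{BQ16}.

\begin{thm}\label{thm:main}
Suppose that $\mu$ has compact support and $H$ is reductive. Let $x\in X$. The walk is recurrent at $x$ if and only if the real random variables $h_x(\kappa(S_n))$, $n\geq0$, form a tight family. In particular, the walk is
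\[
\begin{cases}
\text{recurrent at }x,&\text{if }\rho(x)<0,\\
\text{not recurrent at }x,&\text{if }\rho(x)>0.
\end{cases}
\]
\end{thm}

\begin{remark}
If the center of $H^\circ$ is compact, then $H^\circ$ acts on each $V_i$ with determinant $\pm1$. The coordinates of $\kappa$ are then bounded below and $h_x\circ\kappa$ is bounded, so we recover the theorem of Benoist and Quint for bounded steps on $X$. When $\rho(x)=0$, both behaviors occur: take $x=\Z^2$, and let $\mu$ be either the point mass at the identity or the uniform measure on $\diag(2,1/2)^{\pm1}$.
\end{remark}

\subsubsection*{Diophantine formulation}
The sign of $\rho$ can be read off from classical exponents, as the following case shows. For $\xi\in\R^m$, put $\by=(1,\xi)$. For $1\leq k\leq m$, let $\omega_{k-1}(\xi)$ be the supremum of those $\omega$ for which $\norm{\by\wedge\bz}\leq\norm{\bz}^{-\omega}$ holds for infinitely many decomposable $\bz\in\Lambda^k\Z^{m+1}$. These are the intermediate exponents of Laurent \cite{Lau}.

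\begin{cor}\label{cor:laurent}
Let $m\geq2$. Suppose that $\mu$ has compact support, that $H=\{\diag(\det g^{-1},g):g\in\GL_m(\R)\}$, and that the Lyapunov exponents $\gamma_1>\dots>\gamma_m$ of the $\GL_m$-block are positive. Let $x_\xi=\{(q,p-q\xi):q\in\Z,\ p\in\Z^m\}$. The walk is recurrent at $x_\xi$ if
\[
\omega_{k-1}(\xi)<\frac{\gamma_1+\dots+\gamma_k}{\gamma_k+\dots+\gamma_m}\quad\text{for all }1\leq k\leq m.
\]
It is not recurrent at $x_\xi$ if the opposite strict inequality holds for some $k$.
\end{cor}

If $\xi$ is not very well approximable, then $\omega_{k-1}(\xi)=k/(m-k+1)$ for all $k$ by \cite{Lau}, and so the walk is recurrent at $x_\xi$.

\bigskip

We obtain Theorem~\ref{thm:main} by locating the lattice $S_nx$ up to a bounded error. For a norm $N$ on $E$, let $P_x[N]$ be the largest convex function $P$ on $[0,d]$ such that $P(\dim W)\leq\log N(\bw)$ for all $W\in\cW(x)$. For the Euclidean norm this is the Grayson polygon $P_x$ of $x$ \cite{Gra}. Its slopes are the logarithms of the successive minima of $x$, up to an error depending only on $d$. The height $h(x)=-\min P_x$ is a proper function on $X$, and $h_x(\ell)=-\min P_x[N_\ell]$.

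\begin{thm}\label{thm:shape}
Suppose that $\mu$ has compact support and $H$ is reductive. There are $C,\delta>0$ such that for all $x\in X$, $n\geq0$ and $s\geq0$,
\[
\PP\big(\norm{P_{S_nx}-P_x[N_{\kappa(S_n)}]}_\infty>s\big)\leq Ce^{-\delta s}.
\]
\end{thm}

On the exponential scale, neither hypothesis is needed.

\begin{thm}\label{thm:rate}
Let $\mu$ be any probability measure on $G$ with a finite exponential moment. For every $\eps>0$ there are $C,\delta>0$ such that for all $x\in X$ and $n\geq0$,
\[
\PP\big(\norm{P_{S_nx}-P_x[M_n]}_\infty>\eps n\big)\leq Ce^{-\delta n}.
\]
Consequently, $\limsup_{n\to\infty}h(S_nx)/n=\max\{\rho(x),0\}$ almost surely.
\end{thm}

For algebraic data, linear escape can only be caused by a fixed sublattice.

\begin{cor}\label{cor:algebraic}
In Theorem~\ref{thm:rate}, suppose that $H$ is defined over $\overline\Q$ and that $x$ has a basis with algebraic coordinates. Let $Q$ be the largest convex function on $[0,d]$ with $Q(\dim W)\leq\beta(\bw)$ for all $W\in\cW(x)$. Then $P_{S_nx}/n\to Q$ almost surely.
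\end{cor}

We do not know whether an exponential moment suffices in Theorem~\ref{thm:shape}, and for non-reductive $H$ we do not decide recurrence when $\rho(x)\leq0$.

The closest earlier results involving a central drift are those of Shah and Yang \cite{SY24,SY26} on diagonal translates of Lebesgue measure on an affine subspace. They control the drift by a growth exponent comparable to $\rho$ and a modification of the Benoist--Quint height function. Our proofs instead adapt the marked flags of Margulis \cite{Mar} and Kleinbock--Margulis \cite{KM}, in the form with convex polygons due to de Saxc\'e \cite{dS}. We build the flag at stopping times of the walk. The main new point is in Section~\ref{sec:recurrence}: the polygon in Theorem~\ref{thm:shape} depends on the future of the walk, and we handle this by running one construction for each possible value of $\kappa(S_n)$ and resampling a short block of steps.

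\section{Marked flags}\label{sec:flags}

This section is deterministic. Fix $x\in X$ and $g\in G$, and let $\Psi(W)=\log\norm{g\bw}$ for $W\in\cW(x)$. By \cite[Lemma~5.6]{EMM},
\begin{equation}\label{eq:submod}
\Psi(W\cap W')+\Psi(W+W')\leq\Psi(W)+\Psi(W').
\end{equation}
We call a subspace \emph{compatible} with a flag if it is comparable, under inclusion, with every member of the flag.

\begin{lem}\label{lem:flag}
Let $P$ be a convex function on $[0,d]$, let $s\geq0$, and let $0=U_0\subsetneq\dots\subsetneq U_p=\R^d$ be a flag in $\cW(x)$. Assume that $\Psi(U_a)\leq P(\dim U_a)+s$ for all $a$, and that $\Psi(W)\geq P(\dim W)-s$ for all $W\in\cW(x)$ compatible with the flag. Then $\Psi(W)\geq P(\dim W)-3ds$ for all $W\in\cW(x)$.
\end{lem}

\begin{proof}
Put $W_a=W\cap U_a$, $m_a=\dim W_a$ and $u_a=\dim U_a$. The subspace $W_a+U_{a-1}$ lies between $U_{a-1}$ and $U_a$, and has dimension $u_{a-1}+m_a-m_{a-1}$. Applying \eqref{eq:submod} to $W_a$ and $U_{a-1}$, we get
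\begin{align*}
\Psi(W_a)-\Psi(W_{a-1})&\geq\Psi(W_a+U_{a-1})-\Psi(U_{a-1})\\
&\geq P(u_{a-1}+m_a-m_{a-1})-P(u_{a-1})-2s\\
&\geq P(m_a)-P(m_{a-1})-2s,
\end{align*}
where the last step uses convexity and $u_{a-1}\geq m_{a-1}$. Sum over $1\leq a\leq p$, and use $p\leq d$ and $\Psi(0)\geq P(0)-s$.
\end{proof}

\subsection{Construction of the flag}\label{sec:construction}
Let $N$ be a norm on $E$ and put $P=P_x[N]$. Let $\Phi_0,\dots,\Phi_n$ be real functions on $\cW(x)$, with $\Phi_0(W)=\log N(\bw)$. Thus $\Phi_0(W)\geq P(\dim W)$, with equality for $W=0$ and $W=\R^d$. Fix an enumeration of $\cW(x)$.

Start with the flag $\cC=\{0,\R^d\}$, whose two members are said to be \emph{marked at time $0$}. For $j=1,\dots,n$ in turn, do the following. As long as there is some $W\notin\cC$ which is compatible with $\cC$ and satisfies $\Phi_j(W)<P(\dim W)$, add the first such $W$ to $\cC$, and say that it is \emph{marked at time $j$}.

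At most $d+1$ subspaces are marked in all. The marks made up to time $j$ depend only on $\Phi_0,\dots,\Phi_j$.

\begin{prop}\label{prop:marking}
Let $s\geq0$. Assume that
\begin{enumerate}
\item $\abs{\Phi_j(W)-\Phi_{j-1}(W)}\leq s$ for all $W$ and all $1\leq j\leq n$;
\item $\abs{\Phi_n(W)-\Psi(W)}\leq s$ for all $W$;
\item $\abs{\Phi_n(W)-\Phi_j(W)}\leq s$ whenever $W$ is marked at time $j$.
\end{enumerate}
Then $P_{gx}\geq P_x[N]-9ds$.
\end{prop}

\begin{proof}
Let $W$ be marked at time $j\geq1$. At the end of step $j-1$ it was compatible with the flag and did not belong to it. Hence $\Phi_j(W)<P(\dim W)\leq\Phi_{j-1}(W)$, and (1) gives $\abs{\Phi_j(W)-P(\dim W)}\leq s$. This bound also holds for the subspaces marked at time $0$. By (2) and (3), every member of the final flag satisfies $\abs{\Psi(W)-P(\dim W)}\leq3s$.

Any other $W$ compatible with the final flag has $\Phi_n(W)\geq P(\dim W)$, and so $\Psi(W)\geq P(\dim W)-s$. By Lemma~\ref{lem:flag}, $\Psi(W)\geq P(\dim W)-9ds$ for all $W$. Since $P-9ds$ is convex, it lies below $P_{gx}$.
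\end{proof}

\section{Growth of vectors}\label{sec:growth}

Here we derive two estimates for a single vector from the classical theory of random matrix products. The positive constants $C$ and $\delta$ may change from line to line. We note that $g\in G$ and $g^{-1}$ both have norm at most $\norm g^d$ on $E$.

\subsection{Arbitrary measures}

\begin{lem}\label{lem:ldt}
For every $\eps>0$ there are $C,\delta>0$ such that for all $m\geq0$, $u\geq0$ and $v\in E\setminus\{0\}$,
\[
\PP\big(\big|\log\norm{S_mv}-\log M_m(v)\big|>\eps m+u\big)\leq Ce^{-\delta u}.
\]
\end{lem}

\begin{proof}
Fix $a$. For $v\notin F_{a-1}$ put
\[
Y(g,v)=\log\frac{\dist(gv,F_{a-1})}{\dist(v,F_{a-1})}.
\]
This is a cocycle over the projective space of $E/F_{a-1}$. We claim that
\begin{equation}\label{eq:uniform}
\liminf_{m\to\infty}\ \inf_v\frac1m\EE\,Y(S_m,v)\geq\beta_a.
\end{equation}
If this failed along a sequence of pairs $(m,v)$, then a weak limit of the measures $\frac1m\sum_{j<m}\mu^{*j}*\delta_{[v]}$ would be a stationary measure for which the mean of $Y$ is less than $\beta_a$. By Birkhoff's theorem, some $v\notin F_{a-1}$ would satisfy $\lim Y(S_n,v)/n<\beta_a$ with positive probability. This contradicts \eqref{eq:FK}.

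By the Furstenberg--Kesten theorem and \eqref{eq:FK}, we also have $\frac1m\EE\log\norm{S_m|_{F_a}}\to\beta_a$. Choose $m_0$ such that
\[
\inf_v\EE\,Y(S_{m_0},v)\geq(\beta_a-\tfrac\eps2)m_0,\qquad\EE\log\norm{S_{m_0}|_{F_a}}\leq(\beta_a+\tfrac\eps2)m_0.
\]
Both random variables are bounded in absolute value by $d\log\norm{S_{m_0}}$, which has an exponential moment. Expanding the exponential to second order, we obtain the bounds
\[
\EE\,e^{-\delta Y(S_m,v)}\leq Ce^{-\delta(\beta_a-\eps)m},\qquad\EE\norm{S_m|_{F_a}}^\delta\leq Ce^{\delta(\beta_a+\eps)m}
\]
for $m=m_0$ with $C=1$, uniformly in $v$, provided that $\delta$ is small. By independence they extend to all $m$, with a larger $C$.

Markov's inequality now shows that, outside an event of probability $Ce^{-\delta u}$, for every $a$ we have
\[
\norm{S_mv}\geq e^{(\beta_a-\eps)m-u}\dist(v,F_{a-1}),\qquad\norm{S_m|_{F_a}}\leq r^{-1}e^{(\beta_a+\eps)m+u}.
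\]
The first inequality is the required lower bound. For the upper bound, write $v=\sum_av_a$ with $v_a\in F_a\cap F_{a-1}^\perp$, and note that $\norm{v_a}\leq\dist(v,F_{a-1})$.
\end{proof}

\subsection{Reductive Zariski closure}
For any $H$, let $\sigma_1<\sigma_2<\cdots$ be the times $n\geq1$ at which $S_n\in H^\circ$. Their increments are independent and identically distributed, with exponential tails. The element $S_{\sigma_m}$ has law $\nu^{*m}$, where $\nu$ is the law of $S_{\sigma_1}$. The measure $\nu$ has a finite exponential moment, and its support generates a Zariski dense subsemigroup of $H^\circ$; see \cite[Chapter~5]{BQ16}.

We shall use the following large deviation estimate for matrix coefficients, which goes back to Le Page and Guivarc'h \cite[Chapter~14]{BQ16}. If a probability measure $\nu$ on $\GL(V')$ has a finite exponential moment and generates a strongly irreducible and proximal semigroup, then there are $C,\delta>0$ such that
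\begin{equation}\label{eq:coefficients}
\nu^{*m}\{g:\abs{f(gv')}\leq e^{-m}\norm f\norm g\norm{v'}\}\leq Ce^{-\delta m}
\end{equation}
for all $m$, all nonzero $v'\in V'$ and all nonzero linear forms $f$ on $V'$.

For an irreducible $H^\circ$-submodule $V\subset E$, a nonzero $v\in V$ and $g\in H$, define the \emph{defect}
\[
D(g;V,v)=\log\frac{\norm{g|_V}\norm v}{\norm{gv}}\geq0.
\]

\begin{lem}\label{lem:defect}
Suppose that $H$ is reductive, and fix $V$ as above. There are $C,\delta>0$ such that for all integers $T\geq0$, all $A\in H$ and all nonzero $v\in V$,
\[
\PP\big(D(AS_T;V,v)\geq T\big)\leq Ce^{-\delta T}.
\]
\end{lem}

\begin{proof}
We first pass to a proximal module. Let $V^+\subset V$ be the highest restricted weight space, and let $p=\dim V^+$. The line $\Lambda^pV^+$ is the highest restricted weight space of $\Lambda^pV$, so it lies in an irreducible summand $V'$. This summand is proximal, and the Cartan decomposition gives $\norm{g|_{V'}}\asymp\norm{g|_V}^p$ for $g\in H^\circ$.

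Let $\pi\colon\Lambda^pV\to V'$ be an equivariant projection. The vectors $v$ with $\pi(v\wedge\Lambda^{p-1}V)=0$ form a proper submodule of $V$, which must be zero. By compactness, for each unit vector $v\in V$ there is a unit vector $u\in\Lambda^{p-1}V$ such that $v'=\pi(v\wedge u)$ has norm $\gg1$. Since $\norm{gv'}\ll\norm{gv}\norm{g|_V}^{p-1}$, we obtain
\begin{equation}\label{eq:proximal}
D(g;V,v)\leq\log\frac{\norm{g|_{V'}}\norm{v'}}{\norm{gv'}}+O(1),\qquad g\in H^\circ.
\end{equation}

The semigroup generated by $\nu$ is strongly irreducible on $V'$, because $H^\circ$ is Zariski connected. It is proximal on $V'$ by \cite{GM}. Given $A\in H^\circ$, choose a linear form $f$ on $V'$ with $\norm f=\norm{A|_{V'}}$ and $\abs{f(\cdot)}\leq\norm{A\,\cdot\,}$. Then \eqref{eq:coefficients} and \eqref{eq:proximal} give
\begin{equation}\label{eq:induced}
\PP\big(D(AS_{\sigma_m};V,v)\geq m+C_0\big)\leq Ce^{-\delta m},
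\end{equation}
with constants independent of $A$, $v$ and $m$. As $H/H^\circ$ is finite, \eqref{eq:induced} holds for all $A\in H$ after enlarging $C_0$.

Choose $0<\theta<1/2$ so small that $m=\lfloor\theta T\rfloor$ satisfies $\PP(\sigma_m>T)\leq Ce^{-\delta T}$. We may assume that $T\geq m+C_0$. For $t\leq T$, the element $Ag_T\cdots g_{t+1}$ is independent of $g_1,\dots,g_t$, which determine both $S_t$ and the event $\{\sigma_m=t\}$. Conditioning on this element and applying \eqref{eq:induced}, we get
\[
\PP\big(\sigma_m=t,\ D(AS_T;V,v)\geq T\big)\leq Ce^{-\delta m}.
\]
Summing over $t\leq T$ proves the lemma.
\end{proof}

\section{Rate of escape}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Fix $x$ and $n$. We run the construction of \S\ref{sec:construction} with
\[
N=M_n,\qquad g=S_n,\qquad\Phi_j(W)=\log M_{n-j}(S_j\bw),
\]
and check the hypotheses of Proposition~\ref{prop:marking} for $s=2\eps n$.

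Since the $F_a$ are invariant, $\abs{\Phi_j-\Phi_{j-1}}\leq d\log\norm{g_j}+\max_a\abs{\beta_a}$. Hence (1) fails with exponentially small probability. Condition (2) always holds, because $M_0$ is the Euclidean norm.

For (3), fix $q\leq d+1$. The event that the $q$-th marked subspace is $W$, and that it is marked at time $j$, is determined by $g_1,\dots,g_j$. Condition on these elements and apply Lemma~\ref{lem:ldt} to the remaining $m=n-j$ steps, with $v=S_j\bw$ and $u=\eps n$. We find that $\abs{\Phi_n(W)-\Phi_j(W)}>s$ has conditional probability at most $Ce^{-\delta\eps n}$. For fixed $q$, the events indexed by $(W,j)$ are disjoint. So (3) fails with probability at most $(d+1)Ce^{-\delta\eps n}$.

Thus $P_{S_nx}\geq P_x[M_n]-18d\eps n$ outside an event of exponentially small probability.

For the other direction, choose in each dimension a subspace $W\in\cW(x)$ which minimizes $M_n(\bw)$. By Lemma~\ref{lem:ldt}, outside an event of exponentially small probability these $d+1$ subspaces satisfy $\log\norm{S_n\bw}\leq\log M_n(\bw)+2\eps n$. Then the convex function $P_{S_nx}-2\eps n$ lies below $P_x[M_n]$. Since $\eps$ is arbitrary, the first assertion is proved.

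For $W=0$ and $W=\R^d$ we have $\beta(\bw)=0$, so that $\log M_t(\bw)$ is bounded. Moreover, $\log M_t(v)$ is Lipschitz in $t$, uniformly in $v$. Therefore
\begin{equation}\label{eq:rho}
\limsup_{n\to\infty}\frac{-\min P_x[M_n]}{n}=\max\{\rho(x),0\},
\end{equation}
and the second assertion follows from the Borel--Cantelli lemma.
\end{proof}

\subsection*{Algebraic lattices}
We recall a theorem of Breuillard and de Saxc\'e \cite[Theorem~3 and \S1.5]{BdS}. Let $\mathcal M\subset G$ be the image of a connected open subset of a Euclidean space under an analytic map, and assume that its Zariski closure is defined over $\overline\Q$. Let $(a_t)$ be a diagonal one-parameter subgroup of $G$. Then for almost every $y\in\mathcal M$, the function $P_{a_ty\Z^d}/t$ converges as $t\to\infty$. The limit is the largest convex function lying below the points
\[
\Big(\dim W,\ \max_{y'\in\mathcal M}\lim_{t\to\infty}\frac1t\log\norm{a_ty'\bw}\Big),\qquad W\in\cW(\Z^d).
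\]

\begin{proof}[Proof of Corollary~\ref{cor:algebraic}]
Almost surely, $\sigma_m/m$ converges to a positive constant and $\sum_{\sigma_m<j\leq\sigma_{m+1}}\log\norm{g_j}=o(m)$. So we may replace $\mu$ by $\nu$ and assume that $H=H^\circ$.

Choose a Levi subgroup of $H$ and a maximal split torus in it, both defined over $\overline\Q\cap\R$. After conjugating by an algebraic element of $G$, the torus is diagonal. Let $\lambda$, in the Lie algebra of this torus, be the Lyapunov vector of the projection of the walk to the Levi subgroup, and put $a_t=\exp(t\lambda)$. On an irreducible $H$-module, $\norm{S_n}$ and $\norm{a_n}$ have the same exponential growth rate \cite[Chapter~10]{BQ16}. The same is then true on every submodule of $E$, as both rates are maxima over the composition factors \cite{FK}.

Let $B$ be the exponential of a small ball in the Lie algebra of $H$; it is Zariski dense in $H$. Applying the preceding statement to the modules $F_a$ and to the span of $Bv$, we obtain for $v\neq0$ and $t\geq0$
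\[
\sup_{b\in B}\norm{a_tbv}\ll M_t(v),\qquad\max_{b\in B}\lim_{t\to\infty}\frac1t\log\norm{a_tbv}=\beta(v).
\]
Write $x=u\Z^d$ with $u\in G$ algebraic, and take $\mathcal M=Bu$. The theorem recalled above gives $b\in B$ with $P_{a_tbx}/t\to Q$. Hence $\liminf P_x[M_t]/t\geq Q$. Also $\limsup P_x[M_t]/t\leq Q$, since $\frac1t\log M_t(v)\to\beta(v)$ and $\beta$ takes finitely many values. Theorem~\ref{thm:rate} completes the proof.
\end{proof}

\subsection*{Classical exponents}

\begin{prop}\label{prop:laurent}
In the setting of Corollary~\ref{cor:laurent}, put $a_k=\gamma_1+\dots+\gamma_k$ and $b_k=\gamma_k+\dots+\gamma_m$. If $\omega_{k-1}(\xi)<a_k/b_k$ for all $k$, then $\rho(x_\xi)<0$. If $\omega_{k-1}(\xi)>a_k/b_k$ for some $k$, then $\rho(x_\xi)>0$.
\end{prop}

\begin{proof}
Write $\R^{m+1}=\R e_0\oplus\R^m$. The $k$-th exterior power is the sum of the irreducible modules $\Lambda^k\R^m$ and $e_0\wedge\Lambda^{k-1}\R^m$, on which $\beta$ equals $a_k$ and $-b_k$ respectively. The map $(q,p)\mapsto(q,p-q\xi)$ sends $\by$ to $e_0$. So if it sends $\bz\in\Lambda^k\Z^{m+1}$ to $v$, then
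\[
M_t(v)\asymp\max\big\{e^{a_kt}\norm{\by\wedge\bz},\ e^{-b_kt}\norm{\bz}\big\}.
\]
If $\omega_{k-1}(\xi)<\omega<a_k/b_k$, then $\norm{\by\wedge\bz}\norm{\bz}^\omega\gg1$ for all nonzero decomposable $\bz$. Hence $M_t(v)^{1+\omega}\gg e^{(a_k-\omega b_k)t}$, which proves the first claim.

If $\omega_{k-1}(\xi)>\omega>a_k/b_k$, take arbitrarily large decomposable $\bz$ with $\norm{\by\wedge\bz}\leq\norm{\bz}^{-\omega}$, and define $t$ by $e^{(a_k+b_k)t}=\norm{\bz}^{1+\omega}$. Then $M_t(v)^{1+\omega}\ll e^{(a_k-\omega b_k)t}$. Since $v$ is a nonzero integer multiple of some $\bw$, the second claim follows.
\end{proof}

\section{The recurrence criterion}\label{sec:recurrence}

In this section $\mu$ has compact support and $H$ is reductive. Fix $L\geq1$ such that $g$ and $g^{-1}$ have norm at most $e^L$ on $E$ for all $g$ in the support of $\mu$. For $g\in H$, the subspace $gV_i$ is an irreducible $H^\circ$-module which depends only on the coset $gH^\circ$. So only finitely many such modules occur, and Lemma~\ref{lem:defect} holds for all of them with the same constants. We fix $x$ and $n$; no constant below depends on them.

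For each $\ell\in\Z^I$, run the construction of \S\ref{sec:construction} with $N=N_\ell$ and
\[
\Phi^\ell_j(W)=\max_{i\in I}\big(\ell_i-\kappa_i(S_j)+\log\norm{S_j\pi_i\bw}\big).
\]
The function $\Phi_j^\ell$ is determined by $g_1,\dots,g_j$, and
\begin{equation}\label{eq:step}
\abs{\Phi_j^\ell-\Phi_{j-1}^\ell}\leq2L.
\end{equation}
Let $\Omega_\ell$ be the event that $\lfloor\kappa_i(S_n)\rfloor=\ell_i$ for all $i$. The decomposition $E=\bigoplus_iS_nV_i$ is one of finitely many, so $\norm{S_nv}\asymp\max_i\norm{S_n\pi_iv}$. Therefore, for some constant $C_1$,
\begin{equation}\label{eq:end}
\big|\Phi_n^\ell(W)-\log\norm{S_n\bw}\big|\leq C_1\quad\text{on }\Omega_\ell.
\end{equation}

Next we define random variables $D_q^\ell$ for $1\leq q\leq d+1$. If the construction for $\ell$ marks fewer than $q$ subspaces, put $D_q^\ell=0$. Otherwise, let $W$ be the $q$-th marked subspace and let $j$ be the time at which it is marked. Put $b=g_n\cdots g_{j+1}$. For each $i$ choose, as a measurable function of $S_j$, a unit vector $y_i\in V_i$ with $\norm{S_jy_i}=\norm{S_j|_{V_i}}$. Let $D_q^\ell$ be the largest of the defects
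\[
D(b;S_jV_i,S_jy_i),\qquad D(b;S_jV_i,S_j\pi_i\bw),\qquad i\in I,
\]
where the second is omitted if $\pi_i\bw=0$. With $k_i=\log\norm{b|_{S_jV_i}}$, we then have
\begin{align}
k_i-D_q^\ell&\leq\kappa_i(S_n)-\kappa_i(S_j)\leq k_i,\label{eq:kappa}\\
k_i-D_q^\ell&\leq\log\norm{S_n\pi_i\bw}-\log\norm{S_j\pi_i\bw}\leq k_i\quad\text{if }\pi_i\bw\neq0.\notag
\end{align}
Subtracting, we get
\begin{equation}\label{eq:frozen}
\abs{\Phi_n^\ell(W)-\Phi_j^\ell(W)}\leq D_q^\ell.
\end{equation}

A union bound over the possible values of $\ell$ would cost a power of $n$. The next proposition avoids this loss.

\begin{prop}\label{prop:resample}
There are $C,\delta,s_0>0$ such that for all $\ell$, all $q$ and all integers $s\geq s_0$,
\[
\PP\big(\Omega_\ell\cap\{s<D_q^\ell\leq s+1\}\big)\leq Ce^{-\delta s}\,\PP\big(\norm{\kappa(S_n)-\ell}_\infty\leq7Ls\big).
\]
\end{prop}

\begin{proof}
Write $D=D_q^\ell$. The events that the $q$-th mark is made at time $j$, for $0\leq j\leq n$, are disjoint, and $D=0$ outside their union. Fix $j$, and condition on values of $g_1,\dots,g_j$ for which the $q$-th mark is made at time $j$. This fixes $W$, $S_j$ and the $y_i$. Put $T=\min\{s,n-j\}$ and write
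\[
b=Ab',\qquad A=g_n\cdots g_{j+T+1},\qquad b'=g_{j+T}\cdots g_{j+1}.
\]
We condition further on $A$ and on the coset $b'H^\circ$, and denote the resulting probability by $\PP'$. It suffices to prove the inequality for $\PP'$.

By the convergence theorem for finite Markov chains, applied to the walk on $H/H^\circ$, there is $p_0>0$ such that, for every $T$, each coset contains $b'$ with probability either $0$ or at least $p_0$. If $T<s/2L$, then $T=n-j$ and $D\leq2LT<s$. If $T\geq s/2L$, we apply Lemma~\ref{lem:defect} to the at most $2\abs I$ vectors in the definition of $D$, noting that $s\geq T$. In both cases,
\begin{equation}\label{eq:conditional}
\PP'(D>s)\leq C_2e^{-\delta_2s}
\end{equation}
for suitable constants $C_2,\delta_2>0$. Choose $s_0\geq1$ such that the right-hand side is at most $1/2$ for $s\geq s_0$.

Under $\PP'$ the subspaces $b'S_jV_i$ are fixed, and hence so is the vector $z\in\R^I$ given by
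\[
z_i=\kappa_i(S_j)+\log\norm{A|_{b'S_jV_i}}.
\]
Both $b'$ and its inverse have norm at most $e^{Ls}$ on $E$. So \eqref{eq:kappa} gives
\begin{equation}\label{eq:center}
\norm{\kappa(S_n)-z}_\infty\leq Ls+D.
\end{equation}
If $\PP'(\Omega_\ell\cap\{D\leq s+1\})=0$, there is nothing to prove. Otherwise, \eqref{eq:center} shows that $\norm{z-\ell}_\infty\leq Ls+s+2$. By \eqref{eq:center} again, on the whole event $\{D\leq s\}$ we have
\[
\norm{\kappa(S_n)-\ell}_\infty\leq2Ls+2s+2\leq7Ls.
\]
Thus $\PP'(\norm{\kappa(S_n)-\ell}_\infty\leq7Ls)\geq1/2$. Together with \eqref{eq:conditional}, this proves the inequality with $C=2C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
For all $v\in E$ we have $\norm{S_nv}\leq\abs I\,N_{\kappa(S_n)}(v)$. Hence
\[
P_{S_nx}\leq P_x[N_{\kappa(S_n)}]+\log\abs I.
\]
For the lower bound, define $D^*=\max_qD_q^\ell$ on $\Omega_\ell$; these events partition the probability space. By \eqref{eq:step}, \eqref{eq:end}, \eqref{eq:frozen} and Proposition~\ref{prop:marking}, on $\Omega_\ell$ we have
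\[
P_{S_nx}\geq P_x[N_\ell]-9d\max\{2L,C_1,D^*\},
\]
and also $P_x[N_\ell]\geq P_x[N_{\kappa(S_n)}]-1$. It remains to bound the tail of $D^*$.

A point of $\R^I$ is within distance $7Ls$ of at most $(14Ls+1)^{\abs I}$ points of $\Z^I$. Summing Proposition~\ref{prop:resample} over $\ell$ and $q$, we obtain
\[
\PP(s<D^*\leq s+1)\leq(d+1)\,C\,(14Ls+1)^{\abs I}e^{-\delta s}
\]
for all integers $s\geq s_0$. So $D^*$ has an exponential tail, uniformly in $x$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:laurent}]
By Mahler's criterion, the walk is recurrent at $x$ if and only if the variables $h(S_nx)$ are tight. By Theorem~\ref{thm:shape}, the differences $h(S_nx)-h_x(\kappa(S_n))$ are tight. This proves the criterion.

Suppose that $\rho(x)>0$. By Theorem~\ref{thm:rate} and \eqref{eq:rho}, $h(S_nx)\to\infty$ in probability along a subsequence. So the walk is not recurrent at $x$.

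Suppose that $\rho(x)<0$, and choose $0<\eps<-\rho(x)/2$. Fix a basis of each $V_i$ consisting of unit vectors. By Lemma~\ref{lem:ldt}, with probability tending to $1$, every such basis vector $v\in V_i$ satisfies
\[
M_n(v)\leq e^{2\eps n}\norm{S_nv}\leq e^{2\eps n+\kappa_i(S_n)}.
\]
On this event $M_n\ll e^{2\eps n}N_{\kappa(S_n)}$ on all of $E$. If $n$ is large, it follows from the definition of $\rho(x)$ that $N_{\kappa(S_n)}(\bw)\geq1$ whenever $0<\dim W<d$. For $W=0$ and $W=\R^d$, this norm equals $1$. Hence $h_x(\kappa(S_n))=0$ with probability tending to $1$, and the walk is recurrent at $x$.

Corollary~\ref{cor:laurent} now follows from Proposition~\ref{prop:laurent}.
\end{proof}

\end{document}
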